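\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Hor}{\mathcal H}
\newcommand{\cinfty}{\mathcal C^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{eg}[definition]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Regularization processes and the wave operator]{Optimal regularization processes that commute with the wave operator}
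\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Lorentzian manifold without imprisoned null geodesics carries an optimal regularization process whose embedding of distributions into the special Colombeau algebra commutes with the wave operator. The same holds for the Dirac, Maxwell and linearized Einstein equations, and for operators of real principal type. On globally hyperbolic spacetimes the embedding also intertwines Cauchy problems and Green operators. Conversely, no embedding commutes with the wave operator across a compact non-expanding horizon of non-zero surface gravity. In dimension at least three, a spacetime is stably causal if and only if all nearby metrics admit such an embedding.\medskip\\
\noindent{\em 2020 Mathematics Subject Classification:} 46F30, 58J40, 58J45, 35A27, 53C50\\
{\em Keywords:} regularization of distributions, wave operator, real principal type, stable causality
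\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct regularizations of distributions on a spacetime that keep the support and the wavefront set of a distribution and, in addition, the field equation it satisfies. We then show that the causality assumption under which this is done is, in a stable sense, necessary.

The setting is Colombeau's special algebra $\G(M)$ (\cite{C,GKOS}), whose elements are classes of nets of smooth functions. An embedding $\iota:\D'(M)\to\G(M)$ makes it possible to multiply distributions. By Schwartz's impossibility theorem (\cite{S}) it cannot commute with multiplication by smooth functions, so there is no a priori reason for it to respect an equation with variable coefficients. If $\Box u=0$, then for the usual embeddings $\Box\iota(u)$ merely tends to zero in $\D'$. This information is lost as soon as one multiplies by a singular coefficient.

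On complete Riemannian manifolds the difficulty was overcome by Dave, H\"ormann and Kunzinger \cite{DHK1}, who built on \cite{D}. They introduced optimal regularization processes and obtained one from the functional calculus of the Laplacian, with which it therefore commutes. In \cite{DHK2} they turned to the Lorentzian case. There they explain that an embedding which commutes with $\Box$ and with restriction to a Cauchy surface would allow one to compare generalized waves on a singular spacetime with distributional waves on a smooth background. Their embedding comes from an auxiliary Riemannian metric. It commutes with $\Box$ in the sense of association, and up to an $L^2$-error $O(\eps^2)$ on compactly supported elements of $H^3$. Commutation in $\G(M)$ requires an error $O(\eps^l)$ for every $l$, in every local $\mathcal C^k$-norm and for every distribution. To our knowledge this has been available only for metrics with a special structure, such as products.

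We obtain commutation in $\G(M)$ whenever no inextendible null geodesic is contained in a compact set (Th.\ \ref{fields}). This covers all globally hyperbolic spacetimes, and no symmetry or completeness is needed. The result includes the Dirac, Maxwell and linearized Einstein equations, and it rests on a theorem for operators of real principal type (Th.\ \ref{mainth}). In the globally hyperbolic case the embedding is compatible with the Green operators and with restriction to every spacelike Cauchy hypersurface (Th.\ \ref{cauchy}). The two Cauchy data have to be regularized jointly, and Example \ref{joint} shows that this cannot be avoided. In the opposite direction we prove that certain imprisoned null geodesics rule out every embedding that commutes with $\Box$. This leads to a characterization of stable causality (Th.\ \ref{stable}) and to an obstruction at compact horizons (Th.\ \ref{horizon}).

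The idea of the construction is that $\Box$ has a large commutant modulo smoothing operators, even if the metric has no symmetry. Over any compact set this commutant contains an elliptic operator, which can play the part of $\sqrt\Delta$ in the formula of \cite{DHK1}. The microlocal tools are classical: transport equations along bicharacteristics (\cite{DH}), Egorov's theorem, and functional calculus by means of the wave group (\cite{T}). The energy estimate in Th.\ \ref{horizon} uses the red-shift multiplier of Dafermos and Rodnianski \cite{DR}. Imprisoned null geodesics are also known to obstruct quantum field theory (\cite{KRW}).

Section \ref{commsec} produces the elliptic operator, and section \ref{embsec} turns it into a regularization process. Section \ref{fieldsec} treats field equations and the Cauchy problem, and section \ref{obsec} contains the obstructions. We close the introduction with our notation.

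Manifolds are smooth and second countable, and $E$ is a complex vector bundle over $M$. A net $(u_\eps)_{\eps\in(0,1]}$ of smooth sections, depending smoothly on $\eps$, is {\em moderate} if each $\cinfty$-seminorm of $u_\eps$ is $O(\eps^{-N})$ for some $N$. It is {\em negligible} if each seminorm is $O(\eps^l)$ for all $l$. Moderate nets modulo negligible ones form the sheaf $\G(M:E)$, on which differential operators act through representatives. By an {\em embedding} we mean an injective linear sheaf morphism $\iota:\D'\to\G$ that sends each smooth section to the class of the constant net.

A point $(x_0,\xi_0)$ lies outside the generalized wavefront set $\WF_g([u_\eps])$ if, in a local trivialization, there are a test function $\varphi$ with $\varphi(x_0)=1$, a conic neighborhood $\Gamma$ of $\xi_0$ and an $N$ such that for all $l$
\begin{equation}\label{wfg}
\sup_{\xi\in\Gamma}\,\langle\xi\rangle^l|\widehat{\varphi u_\eps}(\xi)|=O(\eps^{-N}).
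\end{equation}

We write $\Psi^k$ for the properly supported classical pseudodifferential operators of order $k$ on $E$, $\sigma$ for the principal symbol and $\WF'$ for the microsupport. Conic sets are identified with subsets of the cosphere bundle $S^*M$, and $|\xi|$ refers to an auxiliary Riemannian metric. The operator norm from $H^r$ to $H^{r'}$ is $\|\cdot\|_{r,r'}$. For a closed cone $\Gamma$, we say that $v_\eps\to0$ in $\D'_\Gamma$ if $v_\eps\to0$ in $\D'$ and $Av_\eps\to0$ in $\cinfty$ whenever $\WF'(A)\cap\Gamma=\emptyset$. This is equivalent to the definition by localized Fourier transforms in \cite[Def.\ 8.2.2]{H}. Lorentzian metrics have signature $(-,+,\dots,+)$, and $\Box=\operatorname{div}\operatorname{grad}$.

\section{The commutant of an operator of real principal type}\label{commsec}

Let $P$ be a differential operator of order $m\ge1$ on $E$ with principal symbol $p\cdot\id$, where $p$ is real. The lower order terms are arbitrary. The vector field $|\xi|^{1-m}H_p$ commutes with dilations, so it induces a local flow $\Phi_t$ on $S^*M$. Following \cite{DH}, we say that $P$ is of {\em real principal type} if no complete orbit of $\Phi$ in $\{p=0\}$ lies over a compact subset of $M$.

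A {\em flow box} is a set $W=\Phi_{[a,b]}(Y)$, where $a<0<b$, $Y\subseteq S^*M$ is a closed disc of codimension one, and $(t,y)\mapsto\Phi_t(y)$ is an embedding. We do not require $W$ to lie in $\{p=0\}$. We write $A\equiv B$ on $W$ if $\WF'(A-B)$ does not meet the interior $W^\circ$.

\begin{lem}\label{transport}
Let $W=\Phi_{[a,b]}(Y)$ be a flow box.
\begin{enumerate}[(i)]
\item Let $b_0$ be an $\operatorname{End}E$-valued symbol over $Y$, homogeneous of degree $k$. There is $B\in\Psi^k$ with $\sigma(B)=b_0$ over $Y$, $[P,B]\equiv0$ on $W$, and $\WF'(B)\cap W^\circ\subseteq\Phi_{[a,b]}(\supp b_0)$.
\item If $[P,C]\equiv0$ on $W$ and $\sigma(C)$ is scalar over $Y$, then $\sigma(C)$ is scalar on $W$ and constant along the integral curves of $H_p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B\in\Psi^k$ have principal symbol $q$. Since $p$ is scalar, $[P,B]$ has order $k+m-1$. Its principal symbol is $-i\mathcal Lq$, where locally
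\[
\mathcal Lq=H_pq+i[p_{m-1},q]
\]
and $p_{m-1}$ is the term of degree $m-1$ in the symbol of $P$. Thus $\mathcal Lq=f$ is a linear ordinary differential equation along the integral curves of $H_p$. For homogeneous $f$ and homogeneous initial values over $Y$, of matching degrees, it has a unique homogeneous solution on $W$. This solution vanishes on each curve on which $f$ and the initial value vanish. On scalar symbols $\mathcal L=H_p$, so uniqueness gives (ii).

For (i), solve $\mathcal Lq_0=0$ with initial value $b_0$ and extend $q_0$ beyond $W$. Choose $B_0\in\Psi^k$ with $\sigma(B_0)=q_0$ and $\WF'(B_0)\subseteq\supp q_0$. On $W$, the order of $[P,B_0]$ is at most $k+m-2$. Its principal symbol there is cancelled by that of $[P,B_1]$, for a $B_1\in\Psi^{k-1}$ chosen in the same way with zero initial values. Continue inductively and let $B\sim\sum_jB_j$.
\end{proof}

To treat systems we need to commute with several operators at once.

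\begin{definition}\label{subord}
Let $\Q\ni P$ be a finite set of differential operators on $E$ that commute with $P$. We call $\Q$ {\em subordinate} to $P$ if the following holds. For every flow box $W=\Phi_{[a,b]}(Y)$ and every scalar symbol $\beta$ over $Y$, homogeneous of degree $2m$, there is $C\in\Psi^{2m}$ with
\begin{enumerate}[(i)]
\item $\sigma(C)=\beta\cdot\id$ over $Y$ and $\WF'(C)\cap W^\circ\subseteq\Phi_{[a,b]}(\supp\beta)$,
\item $[Q,C]\equiv0$ on $W$ for all $Q\in\Q$.
\end{enumerate}
\end{definition}

By Lemma \ref{transport}, $\{P\}$ is subordinate to $P$. Further examples are given in section \ref{fieldsec}.

\begin{prop}\label{elliptic}
Let $P$ be of real principal type, let $\Q$ be subordinate to $P$, and let $\Omega\subseteq M$ be open and relatively compact. Then a neighborhood of $\overline\Omega$ can be identified with an open subset of a closed manifold $X$, to which $E$ and the operators in $\Q$ extend, in such a way that the following holds. There is $\Lambda\in\Psi^1$ on $X$ with positive scalar principal symbol such that, for every $Q\in\Q$, $\WF'([\Lambda,Q])$ has no point over $\Omega$.
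\end{prop}
\begin{proof}
Let $z\in\{p=0\}$ lie over $\overline\Omega$. If a half-orbit of $z$ stayed over $\overline\Omega$, its limit set would contain a complete orbit. Hence there are $t_-<0<t_+$ such that $\Phi_{t_\pm}(z)$ do not lie over $\overline\Omega$. The orbit of $z$ is neither stationary nor periodic. So for small $\eta>0$ and a small transversal disc $Y$ centered at $z$, the set $W=\Phi_{[t_--\eta,t_++\eta]}(Y)$ is a flow box. We may also assume that the part of $W$ with $t\notin(t_-,t_+)$ has no point over $\overline\Omega$.

Choose $\beta\ge0$, supported in the interior of $Y$ and positive at $z$. Let $C$ be as in Def.\ \ref{subord}. By Lemma \ref{transport} (ii), $\sigma(C)$ is scalar and non-negative on $W$. Take $\Theta\in\Psi^0$ with non-negative scalar principal symbol and $\WF'(\Theta)\subseteq W^\circ$, microlocally equal to the identity near $\Phi_{[t_-,t_+]}(\supp\beta)$. Set $C_z=\Theta C$. Then $\sigma(C_z)$ is scalar, non-negative, and positive at $z$. In
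\[
[Q,C_z]=\Theta[Q,C]+[Q,\Theta]C
\]
the first term is smoothing. The microsupport of the second lies in the part of $W$ with $t\notin[t_-,t_+]$. Thus $[Q,C_z]$ is smoothing over $\Omega$.

The part of $\{p=0\}$ over $\overline\Omega$ is compact. For suitable $z_1,\dots,z_N$, therefore,
\[
A=P^2+C_{z_1}+\dots+C_{z_N}\in\Psi^{2m}
\]
has positive scalar principal symbol over a neighborhood of $\overline\Omega$. Moreover, each $[Q,A]$ is smoothing over $\Omega$.

Let $X$ be the double of a compact domain with smooth boundary that contains $\overline\Omega$ in its interior. Extend $E$ by doubling, and extend $Q\in\Q$ by means of a cut-off. Let $\chi$ be a real cut-off, equal to $1$ near $\overline\Omega$ and supported in the interior of the domain, over which $\sigma(A)>0$ on $\supp\chi$. Put $A_X=\chi A\chi+(1-\chi)A'(1-\chi)$, where $A'\in\Psi^{2m}$ is any operator on $X$ with positive scalar principal symbol. Then $\sigma(A_X)$ is positive and scalar. Solving for the homogeneous terms one at a time, we find $\Lambda\in\Psi^1$ with $\sigma(\Lambda)=\sigma(A_X)^{1/2m}$ and $\Lambda^{2m}-A_X$ smoothing.

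Suppose that $[\Lambda,Q]$ has order at most $r$ over $\Omega$, with principal symbol $c$. Then $[\Lambda^{2m},Q]$ has the symbol $2m\,\sigma(\Lambda)^{2m-1}c$ in order $r+2m-1$. As this commutator is smoothing over $\Omega$, we get $c=0$. By induction $[\Lambda,Q]$ is smoothing over $\Omega$.
\end{proof}

The term $P^2$ takes care of all non-characteristic directions. This is why, for the wave operator, nothing will be required of timelike or spacelike geodesics.

\section{Embeddings}\label{embsec}

We recall the central notion of \cite{DHK1}.

\begin{definition}\label{orp}
A net $(T_\eps)$ of properly supported smoothing operators on $E$ is an {\em optimal regularization process} if for all $u\in\E'(M:E)$:
\begin{enumerate}[(A)]
\item $(T_\eps u)$ is moderate;
\item $T_\eps u\to u$ in $\D'$;
\item $\supp[T_\eps u]=\supp u$;
\item $(T_\eps u-u)$ is negligible if $u$ is smooth;
\item $\WF_g([T_\eps u])=\WF(u)$.
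\end{enumerate}
\end{definition}

The map $u\mapsto[T_\eps u]$ then extends uniquely to an embedding $\iota_T$ (\cite[Sec.\ 3]{DHK1}). If it commutes with a differential operator on $\E'$, then by locality $\iota_T$ does so on every open set. It will be convenient to verify a stronger condition, which behaves well under restriction to hypersurfaces.

\begin{definition}\label{accurate}
Let $(T_\eps)$ be a net of operators with smooth kernels, depending smoothly on $\eps$. We call it {\em accurate} if for every $u\in\E'(M:E)$ the net $(T_\eps u)$ is moderate and
\begin{equation}\label{acc}
\eps^{-l}(T_\eps u-u)\to0\quad\text{in }\D'_{\WF(u)}\quad\text{for all }l.
\end{equation}
\end{definition}

\begin{lem}\label{criterion}
Let $(T_\eps)$ be accurate, and let $\omega\in\cinfty(M\times M)$ have proper support and equal $1$ near the diagonal. Multiplying the kernels by $\omega$ changes $(T_\eps u)$, for $u\in\E'$, by a negligible net. The new net is an optimal regularization process, and it satisfies the conditions of Def.\ \ref{accurate} for all $u\in\D'$.
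\end{lem}
\begin{proof}
Let $K_1,K_2$ be disjoint compact sets. If $u\in H^{-k}$ is supported in $K_2$, then by \eqref{acc} the derivatives of $\eps^{-l}T_\eps u$ up to order $k$ are bounded on $K_1$, uniformly in $\eps$. By the uniform boundedness principle the bound is uniform for $u$ in the unit ball. Taking for $u$ derivatives of Dirac measures, we see that the kernels are negligible off the diagonal. This proves the first claim. The new kernels are supported in a fixed proper set and Def.\ \ref{accurate} is local, so its conditions extend to all $u\in\D'$. We again write $T_\eps$ for the new net.

Properties (A), (B) and (D) are contained in Def.\ \ref{accurate}. By \eqref{acc}, $(T_\eps u)$ is negligible outside $\supp u$. By (B), $u$ vanishes on every open set on which $(T_\eps u)$ is negligible. This gives (C). Outside $\WF(u)$, \eqref{acc} yields \eqref{wfg} with $N=0$, so $\WF_g([T_\eps u])\subseteq\WF(u)$.

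For the reverse inclusion we couple $\eps$ to the frequency, as in \cite[Th.\ 3.10]{DHK1}. Suppose that \eqref{wfg} holds for $u_\eps=T_\eps u$. The family $\eps^{-1}(T_\eps u-u)$ is bounded in $\D'$, hence of some uniform order $k$ near $\supp\varphi$. For $\xi\in\Gamma$, any $l$ and small $\eps$ it follows that
\[
|\widehat{\varphi u}(\xi)|\le C\eps\langle\xi\rangle^k+C_l\eps^{-N}\langle\xi\rangle^{-l}.
\]
Choosing $\eps=\langle\xi\rangle^{-k-j}$ and $l=N(k+j)+j$ gives $\widehat{\varphi u}(\xi)=O(\langle\xi\rangle^{-j})$ on $\Gamma$ for every $j$. Thus $(x_0,\xi_0)\notin\WF(u)$.
\end{proof}

Now let $X$ be a closed manifold and let $\Lambda\in\Psi^1$ have positive scalar principal symbol. Since $\Lambda-\Lambda^*\in\Psi^0$, the group $e^{is\Lambda}$ exists on every Sobolev space and is locally bounded in $s$ (\cite{T}). Choose a Schwartz function $\rho$ on $\R$ with integral $1$ whose higher moments all vanish, and choose $\phi\in\D(\R)$ equal to $1$ near $0$. In analogy with \cite{DHK1} we set
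\begin{equation}\label{Tdef}
T^\Lambda_\eps=\int k_\eps(s)\,e^{is\Lambda}\,ds,\qquad k_\eps(s)=\phi(s)\,\eps^{-1}\rho(s/\eps).
\end{equation}
We call a net of operators {\em negligible} if its $\|\cdot\|_{-k,k}$-norm is $O(\eps^l)$ for all $k$ and $l$.

\begin{prop}\label{closed}
The operators $T^\Lambda_\eps$ are smoothing, depend smoothly on $\eps$, and have the following properties, where $A,B$ are pseudodifferential operators.
\begin{enumerate}[(i)]
\item $\|T^\Lambda_\eps\|_{r,r+l}=O(\eps^{-l})$ and $\|T^\Lambda_\eps-I\|_{r+l,r}=O(\eps^l)$ for all $r\in\Z$, $l\in\N$.
\item If $\WF'(A)\cap\WF'([\Lambda,B])=\emptyset$, then $A[T^\Lambda_\eps,B]$ is negligible.
\item If $\WF'(A)\cap\WF'(B)=\emptyset$, then $A(T^\Lambda_\eps-I)B$ is negligible.
\end{enumerate}
\end{prop}
\begin{proof}
Let $a$ be smooth and supported in $\supp\phi$. Integration by parts gives $\Lambda^l\int a\,e^{is\Lambda}ds=\int(i\partial_s)^la\,e^{is\Lambda}ds$. Since $\Lambda$ is elliptic, it follows that
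\begin{equation}\label{smoothing}
\Big\|\int a(s)e^{is\Lambda}\,ds\Big\|_{r,r+l}\le C_{r,l}\sum_{j\le l}\|a^{(j)}\|_{L^1}.
\end{equation}
This proves the opening assertions and the first estimate in (i). If $R$ is a $\mathcal C^l$-function with values in a Banach space, then Taylor's formula and the moment conditions give
\begin{equation}\label{taylor}
\Big\|\int k_\eps(s)R(s)\,ds-R(0)\Big\|\le C_l\,\eps^l\sup_s\|(\phi R)^{(l)}(s)\|.
\end{equation}
The second estimate in (i) is the case $R(s)=e^{is\Lambda}u\in H^r$ with $u\in H^{r+l}$.

For (ii) put $C=[\Lambda,B]$. We use Egorov's theorem, whose proof applies to systems with scalar principal symbol. Solving transport equations as in Lemma \ref{transport}, one obtains a smooth family $C(s)$ with $C(0)=C$ for which $C'(s)-i[\Lambda,C(s)]$ is smoothing. The microsupport of $C(s)$ moves with the Hamiltonian flow of $\sigma(\Lambda)$. By Duhamel's formula, $e^{is\Lambda}C-C(s)e^{is\Lambda}$ is a smooth family of smoothing operators. Hence so is $Ae^{is\Lambda}C$ on some interval $|s|<s_0$, and therefore so is
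\[
R(s)=A[e^{is\Lambda},B]=i\int_0^sAe^{ir\Lambda}C\,e^{i(s-r)\Lambda}\,dr.
\]
Choose $\phi_1\in\D((-s_0,s_0))$ equal to $1$ near $0$. As $R(0)=0$, \eqref{taylor} shows that $\int k_\eps\phi_1R\,ds$ is negligible. All derivatives of $(1-\phi_1)k_\eps$ are $O(\eps^l)$ for every $l$. So the remaining part of $A[T^\Lambda_\eps,B]$ is negligible by \eqref{smoothing}.

For (iii) write $A(T^\Lambda_\eps-I)B=A[T^\Lambda_\eps,B]+AB(T^\Lambda_\eps-I)$. The first term is negligible by (ii). The second is negligible by (i), because $AB$ is smoothing.
\end{proof}

Prop.\ \ref{elliptic} provides an elliptic operator only over a relatively compact set. We pass to all of $M$ by letting this set grow slowly as $\eps\to0$.

\begin{theo}\label{mainth}
Let $P$ be of real principal type and let $\Q$ be subordinate to $P$, for instance $\Q=\{P\}$. Then there is an accurate optimal regularization process $(T_\eps)$, with kernels supported in a fixed proper set, such that
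\[
\iota_T\circ Q=Q\circ\iota_T\qquad\text{for all }Q\in\Q.
\]
\end{theo}
\begin{proof}
Exhaust $M$ by relatively compact open sets with $\overline\Omega_{j-1}\subseteq\Omega_j$. Choose $\chi_j\in\D(\Omega_j)$ equal to $1$ on $\Omega_{j-1}$. Let $\Lambda_j$ be given by Prop.\ \ref{elliptic} for $\Omega_j$, and regard $T^j_\eps=\chi_jT^{\Lambda_j}_\eps\chi_j$ as an operator on $M$.

Fix countably many pairs $A_i,B_i\in\Psi^0$ with compactly supported kernels such that $\WF'(A_i)\cap\WF'(I-B_i)=\emptyset$. We choose them so that for each $z\in S^*M$ and each neighborhood $V$ of $z$ there is an $i$ with $A_i$ elliptic at $z$ and $\WF'(B_i)\subseteq V$. Consider the following countable list of inequalities for an operator $T$, where $i,i',k,l\in\N$, $r\in\Z$ and $Q\in\Q$:
\begin{align}
\|\chi_iT\chi_i\|_{-k,k}&\le\eps^{-2k-1},\label{l1}\\
\|\chi_i(T-I)\chi_i\|_{r+l+1,r}&\le\eps^l,\label{l2}\\
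\|A_i(T-I)(I-B_i)\chi_{i'}\|_{-k,k}&\le\eps^l,\label{l3}\\
\|\chi_i[T,Q]\chi_i\|_{-k,k}&\le\eps^l.\label{l4}
\end{align}
Each inequality concerns a fixed compact set and defines a convex set of operators $T$. Once that compact set lies in $\Omega_{j-1}$, Prop.\ \ref{closed} shows that $T=T^j_\eps$ satisfies the inequality for all small $\eps$. Indeed, the exponents in Prop.\ \ref{closed} do not depend on $j$, and a spare power of $\eps$ absorbs the constants.

Enumerate the list. Choose a strictly decreasing sequence $\eps_j\to0$ in $(0,1)$ such that, for $\eps<\eps_j$, the operator $T^j_\eps$ satisfies those of the first $j$ inequalities whose compact sets lie in $\Omega_{j-1}$. Let $(\theta_j)$ be a smooth partition of unity on $(0,1]$ with $\supp\theta_1\subseteq(\eps_3,1]$ and $\supp\theta_j\subseteq(\eps_{j+2},\eps_j)$ for $j\ge2$. Put
\[
T_\eps=\sum_j\theta_j(\eps)\,T^j_\eps.
\]
By convexity, $T_\eps$ satisfies each inequality of the list for all sufficiently small $\eps$.

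Let $u\in\E'$. By \eqref{l1}, $(T_\eps u)$ is moderate. By \eqref{l2}, $\eps^{-l}(T_\eps u-u)$ tends to zero in $\D'$ for every $l$, and in $\cinfty$ if $u$ is smooth. Given $z\notin\WF(u)$, choose $i$ with $A_i$ elliptic at $z$ and $B_iu$ smooth, and choose $i'$ with $\chi_{i'}u=u$. Then
\[
A_i(T_\eps-I)u=A_i(T_\eps-I)B_iu+A_i(T_\eps-I)(I-B_i)\chi_{i'}u
\]
is negligible by \eqref{l2} and \eqref{l3}. Any $A$ with compactly supported kernel and $\WF'(A)\cap\WF(u)=\emptyset$ is a finite sum of operators $G_iA_i$, with such indices $i$ and pseudodifferential $G_i$, plus a smoothing operator. Hence \eqref{acc} holds and $(T_\eps)$ is accurate. By \eqref{l4}, $([T_\eps,Q]u)$ is negligible. Lemma \ref{criterion} completes the proof.
\end{proof}

\section{Field equations on spacetimes}\label{fieldsec}

Let $(M,g)$ be a Lorentzian manifold. An operator $P$ on $E$ is {\em normally hyperbolic} if its principal symbol is $-g^{-1}(\xi,\xi)\cdot\id$. The orbits of $\Phi$ in $\{p=0\}$ then project to the null geodesics. Thus $P$ is of real principal type precisely if no inextendible null geodesic is contained in a compact set. This holds in every strongly causal spacetime (\cite[Prop.\ 6.4.7]{HE}).

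\subsection{Systems}
By a {\em gauge system} (cf.\ \cite{HS}) we mean normally hyperbolic operators $P_0,P_1$ on bundles $E_0,E_1$, together with first order operators $K$ from $E_0$ to $E_1$ and $K'$ from $E_1$ to $E_0$, such that
\[
K'K=P_0,\qquad KP_0=P_1K,\qquad K'P_1=P_0K'.
\]
We also require $\sigma(K)$ to be injective and $\sigma(K')$ to be surjective for $\xi\ne0$. The field equation is $(P_1-KK')h=0$, and the gauge transformations are $h\mapsto h+Kv$.

The main example is linearized gravity on a Ricci-flat spacetime of dimension at least three. Here $(Kv)_{ab}=\nabla_av_b+\nabla_bv_a$ and $(K'h)_b=\nabla^ah_{ab}-\frac12\nabla_b\operatorname{tr}h$, and $P_1$ is the Lichnerowicz wave operator. The linearized Ricci operator is $-\frac12(P_1-KK')$.

\begin{theo}\label{fields}
Suppose that no inextendible null geodesic of $(M,g)$ is contained in a compact set. In each of the following cases there is an optimal regularization process, as in Th.\ \ref{mainth}, whose embedding commutes with all the operators listed:
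\begin{enumerate}[(a)]
\item a normally hyperbolic operator $P$, for example $\Box$;
\item a first order operator $D$ whose square is normally hyperbolic;
\item $d$, $\delta$ and the projections onto forms of fixed degree, on $\Lambda^*T^*M$;
\item the operators $P_0,P_1,K,K'$ of a gauge system and the projections onto the two summands, on $E_0\oplus E_1$.
\end{enumerate}
\end{theo}
\begin{proof}
Case (a) is Th.\ \ref{mainth}. In the other cases let $P$ be $D^2$, $-(d\delta+\delta d)$ and $P_0\oplus P_1$, respectively. We check that the listed operators, together with $P$, are subordinate to $P$. Fix $W$, $Y$ and $\beta$ of degree $4$ as in Def.\ \ref{subord}. All operator identities below are meant modulo smoothing on $W$. Let $w=w(x,\xi)$ be a covector, homogeneous of degree $0$ in $\xi$, with $g^{-1}(\xi,w)=|\xi|$.

(b) Polarization gives $\sigma(D)(\xi)\sigma(D)(w)+\sigma(D)(w)\sigma(D)(\xi)=-2|\xi|$. Apply Lemma \ref{transport} (i) to $b_0=-\beta\,\sigma(D)(w)/(2|\xi|)$, and set $C=DB+BD$. Then $\sigma(C)=\beta$ over $Y$, and $[D,C]=[P,B]=0$.

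(c) Let $e_w$ and $i_w$ denote exterior and interior multiplication, so that $\sigma(d)=ie_\xi$ and $\sigma(\delta)=-i\,i_\xi$. Apply Lemma \ref{transport} (i) in each degree to $b_0=\beta|\xi|^{-2}e_wi_w$. Set $S=[\delta,B]$ and $C=dS+Sd$. We have $[i_\xi,e_wi_w]=|\xi|i_w$ and $e_\xi i_w+i_we_\xi=|\xi|$, so $\sigma(C)=\beta$ over $Y$. Clearly $C$ preserves degrees, and $dC=dSd=Cd$. Since $\delta S=-S\delta$, we also get $[\delta,C]=[d\delta+\delta d,S]=0$.

(d) Apply Lemma \ref{transport} (i) to $P$ and take an off-diagonal block. This gives $J_0$ of order $-1$ from $E_1$ to $E_0$ with $J_0P_1=P_0J_0$ and $\sigma(J_0K)=\id$ over $Y$. As $J_0K$ commutes with $P_0$, part (ii) of the lemma shows that it is elliptic on $W$. Hence $J=(J_0K)^{-1}J_0$ intertwines $P_1$ with $P_0$, and $JK=I$. In the same way we find $J'$ of order $-1$ with $J'P_0=P_1J'$ and $K'J'=I$. Let $B_0,B_1$ be given by Lemma \ref{transport} (i) for $P_0,P_1$ and the initial value $\beta\cdot\id$. Set
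\[
C_1=KB_0J+J'B_0K'(I-KJ)+(I-J'K')B_1(I-KJ).
\]
Then $C_1$ commutes with $P_1$, and $\sigma(C_1)=\beta$ over $Y$. Moreover $C_1K=KB_0$ and
\[
K'C_1=P_0B_0J+B_0K'-B_0P_0J=B_0K'.
\]
So $C=B_0\oplus C_1$ commutes with all the listed operators.

In each case $C$ inherits the support condition from Lemma \ref{transport}.
\end{proof}

Thus distributional solutions of the Dirac and Maxwell equations are embedded as generalized solutions. In linearized gravity, solutions go to solutions and pure gauge fields go to pure gauge fields.

\subsection{The Cauchy problem}
Let $(M,g)$ be globally hyperbolic and let $P$ be normally hyperbolic. Let $\Sigma$ be a smooth spacelike Cauchy hypersurface with unit normal $\nu$, and put $\gamma u=(u|_\Sigma,\nabla_\nu u|_\Sigma)$ for some connection on $E$. We use the following standard facts (\cite[Ch.\ 3]{BGP}, \cite{BW}, \cite[Sec.\ 5.1]{Du}).

For smooth $f$ and $a$, the problem $Pu=f$, $\gamma u=a$ has a unique smooth solution, which depends continuously on $(f,a)$ in the $\cinfty$-topologies. Consequently this problem is uniquely solvable in $\G$ as well. If $u$ is a distribution and $Pu$ is smooth, then $\WF(u)$ consists of null covectors, so $\gamma u$ is defined. For distributional data $a$ there is a unique $Ua$ with $PUa=0$ and $\gamma Ua=a$. The operator $U$ is continuous and propagates supports causally. Covectors in $\WF(Ua)$ over $\Sigma$ restrict to covectors in $\WF(a)$. Finally, $G_\pm$ denote the retarded and advanced Green operators.

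\begin{theo}\label{cauchy}
Let $\iota$ be the embedding of Th.\ \ref{fields} (a).
\begin{enumerate}[(i)]
\item For every $\Sigma$ there is an optimal regularization process on the bundle $(E\oplus E)|_\Sigma$ whose embedding $\iota_\Sigma$ satisfies
\[
\gamma\,\iota(u)=\iota_\Sigma(\gamma u)\qquad\text{whenever $Pu$ is smooth.}
\]
In particular, $\iota(Ua)$ is the unique generalized solution of $Pv=0$ with Cauchy data $\iota_\Sigma(a)$.
\item $\iota(G_\pm f)=G_\pm\iota(f)$ for all $f\in\E'(M:E)$.
\end{enumerate}
\end{theo}
\begin{proof}
(i) The operators $S_\eps=\gamma T_\eps U$ have smooth kernels, depending smoothly on $\eps$. Let $a$ have compact support and put $u=Ua$. Then $(S_\eps a)$ is moderate. By Lemma \ref{criterion}, $\eps^{-l}(T_\eps u-u)\to0$ in $\D'_{\WF(u)}$. The cone $\WF(u)$ does not meet the conormal bundle of $\Sigma$, and its pull-back to $\Sigma$ lies in $\WF(a)$. By \cite[Th.\ 8.2.4]{H}, $\gamma$ is therefore sequentially continuous from $\D'_{\WF(u)}$ to $\D'_{\WF(a)}$. Hence $(S_\eps)$ is accurate, and Lemma \ref{criterion} yields an optimal regularization process with $\iota_\Sigma(a)=\gamma\iota(Ua)$.

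Both sides of this identity are local in $a$, so it holds for all distributional data. If $Pu$ is smooth, then $u-U\gamma u$ is smooth with zero Cauchy data. This proves (i).

(ii) The sections $f$ and $T_\eps f$ are supported in a fixed compact set $K_0$, and $G_+\iota(f)$ is the class of $(G_+T_\eps f)$. The difference $v=\iota(G_+f)-G_+\iota(f)$ satisfies $Pv=0$ and vanishes outside $J^+(K_0)$. It therefore vanishes near a spacelike Cauchy hypersurface to the past of $K_0$, which exists by \cite{BS}. By uniqueness $v=0$. The case of $G_-$ is the same.
\end{proof}

This makes the comparison proposed in \cite[Sec.\ 1]{DHK2} available on every globally hyperbolic background. Let $Q$ be an operator with generalized coefficients, and suppose that $(\Box+Q)u=0$ in $\G(M)$ with $\gamma u=\iota_\Sigma(a)$. Then $w=\iota(Ua)-u$ solves $\Box w=Qu$ with zero Cauchy data.

The embedding $\iota_\Sigma$ acts on the pair of data. In general it cannot be replaced by embeddings that act on the two data separately.

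\begin{eg}\label{joint}
Consider the globally hyperbolic spacetime $\R^2\times\mathbb T^2$ with
\[
g=-dt^2+dx^2+r^2(dy^2+dz^2),\qquad r=2+\sin t\sin x,
\]
and $\Sigma=\{t=0\}$. On functions of $(t,x)$ we have $\Box u=r^{-1}(\partial_x^2-\partial_t^2)(ru)$. Hence $u_\pm=2r^{-1}\delta(x\mp t)$ are solutions, with Cauchy data $(\delta,\mp\delta')$.

Suppose that an embedding $\iota$ commutes with $\Box$ and that $\gamma\iota(u_\pm)=(\iota_0\delta,\mp\iota_1\delta')$, where $\iota_0,\iota_1$ come from optimal regularization processes on $\Sigma$. Let $v_\pm$, $\alpha_0$, $\alpha_1$ be the averages over $\mathbb T^2$ of $\iota(u_\pm)$, $\iota_0\delta$, $\iota_1\delta'$. Then $rv_\pm$ solves the flat wave equation in $\G(\R^2)$ and is supported on the line $x=\pm t$. So $(\partial_t\pm\partial_x)(rv_\pm)$ is constant along the null lines that cross this line, and must vanish. At $t=0$ this reads
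\[
\alpha_0\sin x\mp2\alpha_1\pm2\alpha_0'=0.
\]
Adding the two equations gives $\alpha_0\sin x=0$. By the mean value theorem $\alpha_0=0$ near $x=0$. This contradicts the convergence of its representatives to $\delta$.
\end{eg}

\section{Obstructions}\label{obsec}

Imprisoned null geodesics do not always prevent commutation: on a flat torus, convolution commutes with $\Box$. We now show that they can, and that the property of admitting a commuting embedding is never stable when stable causality fails. The obstructions apply to all embeddings, whether or not they come from a regularization process. They are geometric versions of Schwartz's argument based on $x\delta=0$. We write $1_+$ for the Heaviside function.

\subsection{Stable causality}
By a {\em Misner tube} we mean a set $(\R/\ell\Z)\times(-r,r)\times\{x\in\R^{n-2}:|x|<r\}$, with coordinates $(\psi,t,x)$, on which
\begin{equation}\label{misner}
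g=2\,d\psi\,dt-t\,d\psi^2+|dx|^2,\qquad\Box=\partial_t\,t\,\partial_t+2\partial_t\partial_\psi+\sum_j\partial_{x_j}^2 .
\end{equation}

\begin{prop}\label{tube}
If $(M,g)$ contains a Misner tube, however thin, then no embedding commutes with $\Box$.
\end{prop}
\begin{proof}
Write $\Delta_x=\sum_j\partial_{x_j}^2$, and choose $\varphi\in\D(\{|x|<r\})$ with integral $1$. By Borel's construction there are cut-offs $\zeta_j(t)$, equal to $1$ near $0$, for which
\[
a(t,x)=\varphi(x)+\sum_{j\ge1}\zeta_j(t)\frac{(-t)^j}{(j!)^2}\Delta_x^j\varphi(x)
\]
converges in $\cinfty$. Then $(\partial_tt\partial_t+\Delta_x)a$ vanishes to infinite order at $t=0$, and $\int a\,dx=1$. Put $u=1_+(t)a$. Since $t\delta(t)=0$, the distribution $f=\Box u$ equals $1_+(t)(\partial_tt\partial_t+\Delta_x)a$. So $f$ is smooth and $\int f\,dx=0$.

Suppose that $\iota$ commutes with $\Box$, and let $[v_\eps]=\iota(u)$. Then $(\Box v_\eps-f)$ is negligible. Since $\iota$ is a sheaf morphism, $(v_\eps)$ is negligible where $t<0$ or $x\notin\supp\varphi$, and $(v_\eps-a)$ is negligible where $t>0$. Choose $\chi\in\D(\{|x|<r\})$ equal to $1$ near $\supp\varphi$, and set
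\[
b_\eps(t)=\frac1\ell\iint\chi(x)\,v_\eps(\psi,t,x)\,d\psi\,dx.
\]
Integrating $\chi\Box v_\eps$ by parts shows that $(tb_\eps')'$ is negligible. Hence $b_\eps'(t)=t^{-1}\int_0^t(\tau b_\eps'(\tau))'\,d\tau$ tends to zero locally uniformly. But $b_\eps(-r/2)\to0$ and $b_\eps(r/2)\to1$, a contradiction.
\end{proof}

A spacetime is {\em stably causal} if its metric has a neighborhood in the fine $\mathcal C^0$-topology in which no metric has a closed timelike curve (\cite[Sec.\ 6.4]{HE}).

\begin{theo}\label{stable}
For a spacetime $(M,g)$ of dimension $n\ge3$ the following are equivalent.
\begin{enumerate}[(i)]
\item $(M,g)$ is stably causal.
\item For every metric $g'$ in some fine $\mathcal C^0$-neighborhood of $g$ there is an optimal regularization process whose embedding commutes with $\Box_{g'}$.
\item For every metric $g'$ in some such neighborhood there is an embedding that commutes with $\Box_{g'}$.
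\end{enumerate}
\end{theo}
\begin{proof}
Stable causality is an open condition and implies strong causality. So (i) implies (ii) by Th.\ \ref{fields}, and (ii) trivially implies (iii). Suppose that (i) fails, and let $\mathcal U$ be an open neighborhood of $g$. By Prop.\ \ref{tube} it suffices to find a metric in $\mathcal U$ that contains a Misner tube.

Some $g_1\in\mathcal U$ has a closed timelike curve. We traverse it twice and perturb it, using $n\ge3$. This gives a smooth embedded closed timelike curve along which $TM$ is orientable, and whose normal bundle is therefore trivial. Let $\ell$ be its length. There are tubular coordinates $(s,y)\in(\R/\ell\Z)\times\R^{n-1}$ in which $g_1=-ds^2+|dy|^2$ at $y=0$. For large $k\in(2\pi/\ell)\N$ consider the embedded closed curve
\[
c(s)=\big(s,\ k^{-1}\cos ks,\ k^{-1}\sin ks,\ 0,\dots,0\big).
\]
It satisfies $h(s):=g_1(c',c')=O(1/k)$. Let $\chi(y)$ be a fixed cut-off equal to $1$ near $0$. For large $k$ the metric $g_2=g_1-\chi(y)h(s)\,ds^2$ lies in $\mathcal U$, and $c$ is $g_2$-null.

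Along $c$, the vectors $c'$ and $\partial_s$ span an oriented Lorentzian plane bundle. It contains a null field $N$ with $g_2(c',N)=1$. Its orthogonal complement is orientable, so it has an orthonormal frame $f_1,\dots,f_{n-2}$. The map
\[
(\psi,t,x)\mapsto\exp_{c(\psi)}\Big(tN+\sum_jx_jf_j\Big)
\]
provides coordinates near $c$. In them, $g_2$ agrees along $c$ with the metric $g_0$ of \eqref{misner}. Let $\chi_r$ be a cut-off with values in $[0,1]$, equal to $1$ near $c$ and supported within distance $r$ of $c$. Then $g_2+\chi_r(g_0-g_2)$ contains a Misner tube. It differs from $g_2$ by $O(r)$, with support in a fixed compact set, so it lies in $\mathcal U$ for small $r$.
\end{proof}

\subsection{Horizons}
The next result requires no perturbation of the metric. It applies, for instance, to the Cauchy horizons of Taub--NUT space.

\begin{theo}\label{horizon}
Let $\Hor$ be a compact connected embedded null hypersurface in $(M,g)$ with vanishing expansion. Suppose that it has a nowhere vanishing null tangent field $L$ with $\nabla_LL=\kappa L$, where the function $\kappa$ has no zeros. Then no embedding commutes with $\Box$.
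\end{theo}
\begin{proof}
Replacing $L$ by $-L$ if necessary, we may assume that $\kappa>0$. Choose a defining function $t$ on a collar of $\Hor$ with $\operatorname{grad}t=L$ on $\Hor$. Then $g^{-1}(dt,dt)=2\kappa t+O(t^2)$. Since the expansion vanishes, $\Box t=2\kappa$ on $\Hor$. Therefore
\[
\Box1_+(t)=g^{-1}(dt,dt)\,\delta'(t)+(\Box t)\,\delta(t)=0.
\]
Suppose that $\iota$ commutes with $\Box$, and let $v_\eps$ be the real part of a representative of $\iota(1_+(t))$. Then $(\Box v_\eps)$ is negligible. Moreover $(v_\eps)$ is negligible for $t<0$, and $(v_\eps-1)$ is negligible for $t>0$.

For real $v$ let $\mathbf T=dv\otimes dv-\frac12g^{-1}(dv,dv)\,g$. Choose a vector field $Z$ with $Zt=1$ on $\Hor$, and a timelike field $V$ that lies in the same time cone as $L$ along $\Hor$. Following \cite{DR}, set $N=-Z+\lambda tV$. On $\Hor$,
\[
\mathbf T^{ab}\nabla_aN_b=-\mathbf T^{ab}\nabla_aZ_b+\lambda\,\mathbf T(L,V).
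\]
As a quadratic form in $dv$, $\mathbf T(L,V)$ is non-negative and vanishes only on multiples of $dt$. At $dv=dt$ the first term equals $-g(\nabla_LZ,L)=g(Z,\nabla_LL)=\kappa>0$. By compactness, for large $\lambda$ the form $\mathbf T^{ab}\nabla_aN_b$ is positive definite on $\Hor$, and hence on a collar.

Let $\chi(t)\ge0$ be supported in this collar and equal to $1$ near $\Hor$. Multiply the identity $\nabla^a(\mathbf T_{ab}N^b)=(Nv)\Box v+\mathbf T^{ab}\nabla_aN_b$ by $\chi$ and integrate. With norms taken in an auxiliary Riemannian metric we obtain
\[
\int\chi|dv|^2\le C\int\chi|\Box v|^2+C\int_{\supp d\chi}|dv|^2.
\]
For $v=v_\eps$ the right hand side tends to zero. By Poincar\'e's inequality on a smaller collar, $v_\eps$ differs from a constant $c_\eps$ by a term that tends to zero in $L^2$. This is impossible, since $v_\eps$ tends to $0$ on one side of $\Hor$ and to $1$ on the other.
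\end{proof}

\begin{remark}
The embedding of \cite{DHK1} commutes with isometries. Those of Th.\ \ref{fields} depend on choices, and this is unavoidable. In ingoing Eddington--Finkelstein coordinates on Schwarzschild spacetime of mass $\mu$,
\[
r^2\Box=\partial_r\,r(r-2\mu)\,\partial_r+2r\,\partial_r\,r\,\partial_\psi+\Delta_{S^2},
\]
where $\Delta_{S^2}$ is the Laplacian of the round sphere. Thus $u=1_+(r-2\mu)$ is a stationary solution. Suppose that an embedding commuted with both $\Box$ and the Killing field $\partial_\psi$. Then the spherical mean $b_\eps(r)$ of $\iota(u)$ at fixed $\psi$ would make $(r(r-2\mu)b_\eps')'$ negligible, and the last step in the proof of Prop.\ \ref{tube} would give a contradiction. So the Kruskal spacetime admits embeddings that commute with $\Box$, but none of them is stationary across the horizon.

We do not have a necessary and sufficient condition for an individual metric with imprisoned null geodesics.
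\end{remark}

\end{document}
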